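# Higgs Amplitude Chern Bands and One-Way Edge Modes in Strongly Interacting Superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a strongly interacting superfluid whose Higgs amplitude modes form Chern bands. The model is a honeycomb Bose-Hubbard model with a density-dependent hopping phase, which breaks time reversal but preserves charge conjugation. Within the slave boson approach, we solve it in closed form in the large filling limit. The Higgs modes are pure amplitude oscillations, and their bands have Chern numbers $\pm1$ throughout the superfluid phase. We prove that one-way Higgs edge modes exist for boundaries of arbitrary shape and for weak symmetry-preserving disorder, with the condensate determined self-consistently. For weak time-reversal breaking and sufficiently far from the Mott transition, the Chern gap persists at every integer filling. We also show that an ordinary magnetic flux cannot produce these modes: in the large filling limit it leaves all Chern numbers zero, contrary to an earlier prediction.

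## I. Introduction

Collective excitations of bosonic matter can have topological band structures. Chern bands are known for Bogoliubov excitations of weakly interacting condensates [1], for quasiparticles of bosonic Mott insulators [2,3], and for gapped excitations of quantum paramagnets [4,5]. Recently they were also found among the phase oscillations of a dipole condensate [6]. A Chern number needs no crystalline symmetry, and it forces edge modes that travel in one direction.

A superfluid close to a Mott transition also supports a gapped Higgs amplitude mode [7–9], which has been observed in optical lattices [10,11]. Wang, Deng and Zheng showed that this mode can be topological [12]. In their two-dimensional Su-Schrieffer-Heeger (SSH) Bose-Hubbard model, the Higgs bands have a $\mathbb Z_2$ polarization protected by inversion symmetry. Their edge spectra were computed with the bulk order parameter on every site, and they left the effect of disorder open. They also noted that complex hopping mixes amplitude and phase, and predicted that the mixed bands would still inherit the topology of the hopping bands. More recently, Lanaro, Maffi and Di Liberto found a Higgs mode that carries plaquette loop currents in a $\pi$-flux lattice [13]. That is a local form of chirality, distinct from one-way edge transport. To our knowledge, a pure amplitude band with a nonzero Chern number has not been obtained.

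Can a Higgs mode have a Chern number and remain a pure amplitude mode? We show that it can, if time reversal is broken by a term that is even under particle-hole exchange. We prove that the resulting edge modes survive self-consistent relaxation of the condensate at any boundary, and weak disorder in the hopping and interaction. Self-consistency matters here: at strong dimerization, it removes the SSH Higgs edge modes from the band gaps. We also show that the prediction of Ref. [12] for complex hopping fails for Chern numbers at large filling.

As in Ref. [12], we use the Gutzwiller ground state and the quadratic slave boson Hamiltonian. All results are derived analytically within this framework, and the proofs are given in the appendices.

## II. Model

Let $\hat m_i=\hat n_i-q$ be the occupation measured from an integer filling $q$. We consider

$$
\hat H=-\sum_{i\ne j}\big[t_{ij}+2i\lambda_{ij}(\hat m_i+\hat m_j)\big]\hat a_i^\dagger\hat a_j+\sum_i\Big(\frac{U_i}{2}\hat m_i^2-\delta\mu\,\hat m_i\Big),\tag{1}
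$$

where $t$ is real symmetric, $\lambda$ is real antisymmetric and $U_i>0$. Since $\hat m_i+\hat m_j$ commutes with $\hat a_i^\dagger\hat a_j$, there is no ordering ambiguity. Density-dependent hopping phases were proposed in Ref. [14] and have been realized in several forms [15–17].

We keep the three local states $|m\rangle$ with $m=0,\pm1$ [8]. Then $\hat a=\bar a(\hat\psi+\varepsilon\hat\eta)$, where

$$
\hat\psi=|0\rangle\langle1|+|{-1}\rangle\langle0|,\qquad \hat\eta=\{\hat m,\hat\psi\},\qquad \bar a=\tfrac12(\sqrt{q+1}+\sqrt q),\qquad\varepsilon=\frac1{4\bar a^2}.
$$

We write $J=\bar a^2t$ and $K=\bar a^2\lambda$. The large filling limit on the particle-hole symmetric line is $\varepsilon=\delta\mu=0$.

In this limit $\hat H$ commutes with the unitary charge conjugation $\mathsf C:|m\rangle\to|{-m}\rangle$, because the bond current and $\hat m_i+\hat m_j$ are both odd under $\mathsf C$. Only the current is odd under time reversal $\mathsf T$, so $\lambda$ breaks $\mathsf T$.

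Our main example is the honeycomb lattice. It has nearest-neighbor hopping $J_1$, second-neighbor hopping $J_2$, and $K_{ij}=\pm K_2$ on second-neighbor bonds with Haldane's sign pattern [18]. With the Hermitian matrix $N=-iK$, the Bloch matrices are

$$
J_{\mathbf k}=J_2(9|\gamma_{\mathbf k}|^2-3)+3J_1\begin{pmatrix}0&\gamma_{\mathbf k}\\ \gamma_{\mathbf k}^*&0\end{pmatrix},\qquad N_{\mathbf k}=b_{\mathbf k}\sigma_3,\tag{2}
$$

$$
\gamma_{\mathbf k}=\tfrac13(1+e^{ik_1}+e^{ik_2}),\qquad b_{\mathbf k}=2K_2[\sin k_1-\sin k_2+\sin(k_2-k_1)].
$$

At the two Dirac points, $\gamma_{\mathbf k}=0$ and $b_{\mathbf k}=\pm3\sqrt3K_2$.

We define the Chern number of a band with projector $P_{\mathbf k}$ as $(2\pi i)^{-1}\int d^2k\,\mathrm{tr}\,P[\partial_{k_1}P,\partial_{k_2}P]$. Let $\mathcal C$ be the Chern number of the upper band of the Haldane matrix $h_{\mathbf k}=-J_{\mathbf k}+2N_{\mathbf k}$. It equals $\pm1$ and changes sign with $K_2$ [18]. We work in the range

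$$
0<2|K_2|\le J_2\le \frac{J_1}{4},\qquad 0<c\equiv\frac{U}{4\Lambda_0}<1,\qquad \Lambda_0=3J_1+6J_2 .\tag{3}
$$

The mean-field Mott transition is at $c=1$.

## III. Large filling limit

Define $|e_A\rangle=(|1\rangle+|{-1}\rangle)/\sqrt2$ and $|e_P\rangle=i(|1\rangle-|{-1}\rangle)/\sqrt2$. For $\alpha=A,P$, define Hermitian operators $\hat v_\alpha=(\hat x_\alpha,\hat y_\alpha)$ by $\hat x_\alpha+i\hat y_\alpha=2|0\rangle\langle e_\alpha|$. Then

$$
\hat\psi=\frac{\hat x_A+i\hat x_P}{\sqrt2},\qquad \hat\eta=\frac{i(\hat y_A+i\hat y_P)}{\sqrt2}.
$$

Using $2(\hat m_i+\hat m_j)\hat\psi_i^\dagger\hat\psi_j=\hat\eta_i^\dagger\hat\psi_j+\hat\psi_i^\dagger\hat\eta_j$, Eq. (1) becomes

$$
\hat H=\sum_i\frac{U_i}{2}\hat m_i^2-\frac12\sum_{\alpha=A,P}\sum_{ij}\hat v_{i\alpha}^TW_{ij}\hat v_{j\alpha},\qquad W_{ij}=\begin{pmatrix}J_{ij}&-K_{ij}\\K_{ij}&0\end{pmatrix}.\tag{4}
$$

Our first result needs no translation invariance.

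**Result 1 (pure Higgs modes on any graph).** *Consider a finite sample, connected by the bonds with $J_{ij}>0$, in which $2|K_{ij}|\le J_{ij}$ for all $i,j$. Its Gutzwiller ground state is unique up to the global phase. It is either the Mott state, or a $\mathsf C$-invariant condensate with $\langle\hat\psi_i\rangle>0$ at every site. In the latter case the excitations split exactly into pure amplitude modes and pure phase modes.*

The proof is in Appendices A and B. Write $v_i=\langle\hat v_{iA}\rangle$, $c_i=(1-|v_i|^2)^{1/2}$ and $\Lambda_i=U_i/4c_i$. Let $\zeta_{i\alpha}=(X_{i\alpha},Y_{i\alpha})$ be the quadratures of the two local excitations. The quadratic Hamiltonian is $\frac12\sum_\alpha\zeta_\alpha^TM_\alpha\zeta_\alpha$, with

$$
(M_A)_{ij}=2(\Lambda_i\delta_{ij}-T_iW_{ij}T_j),\qquad (M_P)_{ij}=\sqrt{(1+c_i)(1+c_j)}\,(\Lambda_i\delta_{ij}-W_{ij}),\tag{5}
$$

where $T_i=(1-v_iv_i^T)^{1/2}$. The modes solve the Bogoliubov-de Gennes (BdG) equation

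$$
\Sigma M_\alpha\zeta=\omega\zeta,\qquad\Sigma=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
$$

Their character is measured by the flatness $F=(|\delta\varphi_{\rm R}|-|\delta\varphi_{\rm I}|)/(|\delta\varphi_{\rm R}|+|\delta\varphi_{\rm I}|)$, which compares the oscillations of the real and imaginary parts of the order parameter [12,19]. All $A$ modes have $F=1$ and all $P$ modes have $F=-1$, including modes bound to edges or defects.

On the periodic honeycomb lattice the ground state is uniform, with $c_i=c$ and $\Lambda_i=\Lambda_0$. Put $(\omega,\kappa)=(2\nu,c)$ for the Higgs modes and $(\omega,\kappa)=((1+c)\nu,1)$ for the Goldstone modes. The spectrum is

$$
\nu_\pm^2=s_{\mathbf k}+\kappa^2b_{\mathbf k}^2\pm\kappa\sqrt{4s_{\mathbf k}b_{\mathbf k}^2+9\kappa^2\Lambda_0^2J_1^2|\gamma_{\mathbf k}|^2},\tag{6}
$$

where $s_{\mathbf k}=\nu_0^2-9\kappa^2\Lambda_0J_2|\gamma_{\mathbf k}|^2$ and $\nu_0^2=\Lambda_0(\Lambda_0+3\kappa^2J_2)$. Appendix C derives this formula and the following statement.

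**Result 2 (Higgs Chern bands).** *Throughout the range (3), the two Higgs bands are separated by a full gap containing $\omega=2\nu_0$. The upper and lower Higgs bands have Chern numbers $\mathcal C$ and $-\mathcal C$.*

The splitting at the Dirac points is $12\sqrt3\,c|K_2|$, which is of first order in the time-reversal breaking.

We now turn to finite samples cut from the honeycomb lattice. We require the assumptions of Result 1, a common bound on all couplings, and hopping to first and second neighbors only. The *interior* of a sample is the region where the lattice is intact and $U_i$, $J_{ij}$, $K_{ij}$ differ from their clean values by at most $w$. The rest of the sample is arbitrary, so it may contain rough edges, holes or strongly modified couplings.

Let $\Theta_1$ and $\Theta_2$ project onto the unit cells whose first or second lattice coordinate, respectively, is positive. For a Higgs mode normalized by $\zeta_n^\dagger\Sigma\zeta_n=1$, define

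$$
I_n=\frac i2\,\zeta_n^\dagger\{\Theta_2,[M_A,\Theta_1]\}\zeta_n .\tag{7}
$$

The equation of motion gives $\frac{d}{dt}\zeta^\dagger\Sigma\Theta_1\zeta=i\zeta^\dagger[M_A,\Theta_1]\zeta$. Hence $I_n$ is the quasiparticle current through a half-line starting at the origin. It measures the rate at which the mode circles the sample.

**Result 3 (one-way Higgs edge modes).** *Fix a closed interval inside the gap of Result 2, and a smooth function $g$ equal to $0$ below it and $1$ above it. There is $w>0$ such that the excitations of the self-consistent ground state have two properties.*

*(a) Every Higgs mode with frequency in the interval decays exponentially into the interior.*

*(b) If the interior contains a disc of radius $R_0$ about the origin, then, uniformly over all such samples,*

$$
\sum_ng'(\omega_n)\,I_n\longrightarrow\frac{\mathcal C}{2\pi}\qquad(R_0\to\infty).\tag{8}
$$

The proof is in Appendix D. Since $g'$ can be concentrated in any subinterval, the edge modes fill the interval as the sample grows. The value in Eq. (8) is that of one net chiral channel. Indeed, a mode of speed $u$ on an edge of length $l$ has $|I_n|=u/l$, while the level spacing is $2\pi u/l$.

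The SSH Higgs edge modes do not share this stability. The local Higgs energy $2\Lambda_i$ is set by the mean field of the neighbors, so it drops at a boundary. Appendix E shows that, for strong dimerization and $c<1/2$, the self-consistent SSH edge modes lie below the whole bulk Higgs spectrum. They are then similar to the Higgs bound states that form where a condensate is depleted [20].

## IV. Finite filling case

If the hopping is engineered to cancel the Bose enhancement factors, so that $\hat a$ is replaced by $\bar a\hat\psi$, then Sec. III applies at every $q\ge1$. Without this cancellation $\mathsf C$ is broken, and amplitude and phase mix. A uniform state of integer filling exists on the line $\delta\mu=-\varepsilon\Lambda_0(1+c)$, and Appendix F proves the following.

**Result 4 (every integer filling).** *Let $q\ge1$ and $0<c\le1/3$. For a fixed ratio $K_2/J_2\neq0$ and sufficiently small $J_2/J_1>0$, the uniform state is stable at quadratic order. Its highest excitation band is separated from all others by a full gap and has Chern number $\mathcal C$.*

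Near the Dirac points, the two upper bands are described by a constant plus $-a_1J_{\mathbf k}+2a_2N_{\mathbf k}$, with $a_1,a_2>0$. To leading order in $J_2/J_1$, their flatness there is $F=1-O(1/q)$. The mixing can therefore be substantial at $q=1$. As $q\to\infty$ the modes become pure and $a_2\to c$, so the gap stays open.

An ordinary flux is obtained by replacing $\hat m_i+\hat m_j$ with $1$ in Eq. (1). The same calculation then gives

$$
\frac{a_2}{a_1}=\frac{1-F^2}{1+F^2}.\tag{9}
$$

A weak ordinary flux thus opens this gap only through the phase admixture, and the effect disappears as the mode becomes a pure amplitude mode.

## V. Effective action analysis

The difference between the two ways of breaking time reversal has a simple origin. Eliminating $Y$ from the uniform Higgs Hamiltonian gives the action

$$
S_A=\int dt\,\Big[\frac{1}{4\Lambda_0}\big|\dot X+2cKX\big|^2-X^T(\Lambda_0-c^2J)X\Big].\tag{10}
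$$

The cross term $\dot X^TKX$ is a gyroscopic coupling between the amplitudes on different sites. Couplings of this type also produce Chern bands in mechanical lattices [21].

More generally, write an order parameter as $\psi_i=(\varphi+\delta\rho_i)e^{i\delta\theta_i}$ and assume $\sum_jK_{ij}=0$. At quadratic order, the two $\mathsf T$-odd terms are

$$
\begin{aligned}
\sum_{ij} K_{ij}(\dot\psi_i^*\psi_j+{\rm c.c.})&\to2\sum_{ij} K_{ij}(\delta\dot\rho_i\,\delta\rho_j+\varphi^2\,\delta\dot\theta_i\,\delta\theta_j),\\
\sum_{ij} iK_{ij}\psi_i^*\psi_j&\to-2\varphi\sum_{ij} K_{ij}\,\delta\rho_i\,\delta\theta_j .
\end{aligned}
$$

The first term, which our model generates, acts within each sector. The second term, an ordinary flux, is a real static coupling between the sectors. It leaves the equations of motion invariant under $t\to-t$, which reflects the surviving antiunitary symmetry $\mathsf{CT}$. This leads to a general obstruction.

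**Result 5 (no Chern bands from an ordinary flux).** *Let $\varepsilon=\delta\mu=0$ and $\lambda=0$, and let $t_{ij}$ be any complex Hermitian matrix. Around any stable self-consistent condensate, the modes can be chosen to carry no quasiparticle current. If the condensate is periodic, every isolated group of excitation bands has Chern number zero.*

To prove this, note that the hopping is now a real quadratic form in $\hat x_{iA}$ and $\hat x_{iP}$. These operators and $\hat m_i^2$ are real matrices in the basis $|0\rangle,|e_A\rangle,|e_P\rangle$. The local mean-field eigenstates can therefore be chosen real, whatever the amplitude and phase pattern of the condensate.

The linear parts of $\hat x_{i\alpha}$ then contain only $X$ quadratures, so

$$
\hat H^{(2)}=\tfrac12X^TVX+\tfrac12Y^T\Delta Y,
$$

with $V$ real symmetric and $\Delta$ diagonal and positive. The modes are given by the eigenvectors $\Delta^{-1/2}X$ of the real symmetric matrix $\Delta^{1/2}V\Delta^{1/2}$. For real $X$ the current (7) vanishes, because $\{\Theta_2,[V,\Theta_1]\}$ is antisymmetric. In the periodic case the band projectors of this matrix satisfy $P_{-\mathbf k}=P_{\mathbf k}^*$. Their Berry curvature is odd in $\mathbf k$ and integrates to zero.

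In particular, the Chern numbers of Haldane's hopping bands are not inherited in this limit. Related cancellations are known for the Hall conductivity at particle-hole symmetry [22], and between the two excitation flavors of a spin-1 paramagnet [5].

## VI. Discussion and outlook

We have obtained pure Higgs amplitude bands with a Chern number, together with edge modes that need no spatial symmetry. At large filling these modes are even under $\mathsf C$, whereas the density fluctuation $\hat m_i$ is odd. They are therefore one-way waves of the condensate amplitude with no accompanying density wave. A local modulation of $U$ or of the hopping, at a frequency inside the gap, should launch them along an edge. Selective control and imaging of Higgs and Goldstone modes has recently been reported on a quantum simulator [23].

Three questions remain open. First, a random chemical potential breaks $\mathsf C$ and is not covered by Result 3. Second, $\mathsf C$ forbids linear Higgs-Goldstone mixing at every order but allows decay into two Goldstone modes [24], and we have not computed the resulting lifetime. Third, a specific driving protocol for Eq. (1) has yet to be designed. The symmetry argument of Sec. V does not depend on the microscopic model, and it suggests looking for the same gyroscopic term in superconductors and quantum magnets.

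## Appendix A: Mean-field theory

Here we find the Gutzwiller ground state on an arbitrary graph, and show that it approaches the bulk state away from boundaries.

### 1. Uniqueness and symmetry

A local state is $z_0|0\rangle+z_A|e_A\rangle+z_P|e_P\rangle$ with $z_0\ge0$. It has $x_\alpha+iy_\alpha=2z_0z_\alpha$. With $c_i=2z_{i0}^2-1$, one has $c_i^2+|v_{iA}|^2+|v_{iP}|^2=1$. Up to a constant, the energy of a product state is

$$
-\sum_i\frac{U_i}{4}c_i-\frac12\mathrm{Tr}\,W\Gamma,\qquad\Gamma=v_Av_A^T+v_Pv_P^T .
$$

We use a semidefinite relaxation, a method familiar from phase synchronization problems [25]. Minimize

$$
\mathcal E(\Gamma)=-\sum_i\frac{U_i}{4}\sqrt{1-r_i}-\frac12\mathrm{Tr}\,W\Gamma,\qquad r_i=\mathrm{tr}\,\Gamma_{ii},\tag{A1}
$$

over all real positive semidefinite $\Gamma$ with $r_i\le1$. This is a convex problem on a compact set. The energy of a product state is at least $\mathcal E(\Gamma)$, with equality exactly when all $c_i\ge0$.

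A minimizer has all $r_i<1$. Otherwise the change $\Gamma\to(1-\tau)\Gamma$ would gain an energy of order $\sqrt\tau$ at a cost of order $\tau$. Set $\Lambda_i=U_i/(4\sqrt{1-r_i})$ and $L=\Lambda-W$. The gradient of $\mathcal E$ is $L/2$. The variations $\Gamma\to\Gamma+\tau uu^T$ and $\Gamma\to(1\pm\tau)\Gamma$ give $L\ge0$ and $\mathrm{Tr}\,L\Gamma=0$, that is,

$$
L\ge0,\qquad L\Gamma=0.\tag{A2}
$$

By convexity these conditions are also sufficient. Strict convexity in the $r_i$ shows that all minimizers have the same $r_i$, and hence the same $L$.

Now use the components $v^\pm=(x\pm y)/\sqrt2$, in which

$$
W_{ij}=\frac12\begin{pmatrix}J_{ij}&J_{ij}+2K_{ij}\\J_{ij}-2K_{ij}&J_{ij}\end{pmatrix}.\tag{A3}
$$

All entries are nonnegative. On each bond, both diagonal entries and at least one off-diagonal entry are positive, so $W$ is irreducible. By the Perron-Frobenius theorem, the lowest eigenvalue of $L$ is simple and has a strictly positive eigenvector. Equation (A2) thus gives a unique minimizer $\Gamma=vv^T$, where either $v=0$ or all $v_i^\pm>0$.

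This minimizer is realized by the product state with $v_A=v$ and $v_P=0$. Every minimizing product state has $(v_A,v_P)=(v\cos\chi,v\sin\chi)$, and so differs from it only by the global rotation $e^{i\chi\sum_i\hat m_i}$. For $\chi=0$ the state is $\mathsf C$-invariant, and $\langle\hat\psi_i\rangle=(v_i^++v_i^-)/2$.

From $\Lambda_iv_i=(Wv)_i$ we also obtain

$$
\Lambda_i^2\le(U_i/4)^2+\Big(\sum_j\|W_{ij}\|\Big)^2 .
$$

The matrices (5) are therefore bounded uniformly over the samples of Result 3.

In the clean periodic model, $\sum_jJ_{ij}=\Lambda_0$ and $\sum_jK_{ij}=0$. By Eq. (A3), $L^0=\Lambda_0-W^0$ is then a graph Laplacian:

$$
u^TL^0u=\frac12\sum_{ab}W^0_{ab}(u_a-u_b)^2,\tag{A4}
$$

where $a,b$ run over the pairs $(i,\pm)$. For $c<1$, the uniform state $v_i^0$ with $(x,y)=(\sqrt{1-c^2},0)$ satisfies Eq. (A2). It is thus the global minimum.

### 2. Approach to the bulk state

Call a site $o$ *$R$-deep* if all sites within distance $R$ of it, and their neighbors, belong to the interior. We claim that at such a site

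$$
|v_o-v^0_o|^2=O(1/\ln R)+O(wR^2).\tag{A5}
$$

We test each solution against the operator of the other, in the spirit of Brezis and Oswald [26].

Let $0\le f_i\le1$ vanish outside the disc of radius $R$ about $o$. Since $Lv=0$,

$$
(fv)^TL(fv)=\frac12\sum_{ij}(f_i-f_j)^2\,v_i^TW_{ij}v_j ,\tag{A6}
$$

and the same identity holds for $L^0$ and $v^0$. Writing $L-L^0=(\Lambda-\Lambda_0)-(W-W^0)$, we find

$$
\begin{aligned}
&(fv^0)^TL(fv^0)+(fv)^TL^0(fv)+\sum_if_i^2(\Lambda_i-\Lambda_0)(c^2-c_i^2)\\
&\qquad=(fv)^TL(fv)+(fv^0)^TL^0(fv^0)+O\Big(w\sum_if_i^2\Big).
\end{aligned}\tag{A7}
$$

The first two terms on the left are nonnegative. Since $\Lambda_i=U_i/4c_i$ and $0<c,c_i\le1$, the third obeys

$$
(\Lambda_i-\Lambda_0)(c^2-c_i^2)\ge\tfrac12U_i(c-c_i)^2-O(w).
$$

Choose $f_i=\max\{0,\,1-\ln(1+d_i)/\ln(1+R)\}$, where $d_i$ is the distance from $o$. In two dimensions the sum of $(f_i-f_j)^2$ over bonds is $O(1/\ln R)$. Equations (A6) and (A7) then bound both $(c_o-c)^2$ and $(fv)^TL^0(fv)$ by the right side of Eq. (A5).

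In Eq. (A4), keep only the two links from $(o,\pm)$ to $(j,+)$, where $j$ is a nearest neighbor of $o$. This gives $(fv)^TL^0(fv)\ge J_1y_o^2/2$. Finally $x_o=(1-c_o^2-y_o^2)^{1/2}$, because $x_o\ge0$. This proves Eq. (A5). In particular, for large $R$ and small $w$, a sample with an $R$-deep site is not in the Mott state.

## Appendix B: The BdG Hamiltonian and the phase-amplitude character

Up to a constant, Eq. (4) equals

$$
\sum_i\hat H_i^{\rm MF}-\frac12\sum_\alpha(\hat v_\alpha-v_\alpha)^TW(\hat v_\alpha-v_\alpha),\qquad \hat H_i^{\rm MF}=\frac{U_i}{2}\hat m_i^2-\Lambda_i\,v_i\cdot\hat v_{iA}.
$$

Write $c_i=\cos\theta$ and $x_i+iy_i=e^{i\phi}\sin\theta$. The local eigenstates are

$$
|G\rangle=\cos\tfrac\theta2|0\rangle+e^{i\phi}\sin\tfrac\theta2|e_A\rangle,\qquad|A\rangle=\cos\tfrac\theta2|e_A\rangle-e^{-i\phi}\sin\tfrac\theta2|0\rangle,\qquad|P\rangle=|e_P\rangle .
$$

The excitation energies of $|A\rangle$ and $|P\rangle$ are $2\Lambda_i$ and $\Lambda_i(1+c_i)$.

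Condensing the slave boson of $|G\rangle$ [8,9] replaces $|G\rangle\langle\alpha|$ by $\hat\beta_\alpha=(X_\alpha+iY_\alpha)/\sqrt2$. To linear order,

$$
\delta(\hat x_A+i\hat y_A)=(1+c_i)\hat\beta_A-(1-c_i)e^{2i\phi}\hat\beta_A^\dagger,\qquad\delta(\hat x_P+i\hat y_P)=2\cos\tfrac\theta2\,\hat\beta_P .
$$

These relations say that $\delta v_{iA}=\sqrt2\,T_i\zeta_{iA}$ and $\delta v_{iP}=\sqrt{1+c_i}\,\zeta_{iP}$. Substitution gives Eq. (5).

Both sectors are stable. Equation (A2) gives $M_P\ge0$, and

$$
\tfrac12\zeta^\dagger M_A\zeta=(T\zeta)^\dagger L(T\zeta)+\sum_i\Lambda_i|v_i\cdot\zeta_i|^2 .
$$

In a condensate the first term vanishes only if $\zeta_i=\text{const}\times v_i/c_i$. The second term is then positive unless $\zeta=0$. Hence $M_A>0$.

The order parameter is real, and its fluctuation is $\delta\psi_i=(\delta x_{iA}+i\,\delta x_{iP})/\sqrt2$. An $A$ mode therefore changes only its modulus, and a $P$ mode only its phase.

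This oscillation is nonzero for every mode of positive frequency. Since $T_i\Sigma T_i=c_i\Sigma$, the condition $\delta x\equiv0$ would imply $\zeta^\dagger\Sigma\zeta=0$ in either sector. It would follow that $\zeta^\dagger M_\alpha\zeta=0$, so that $M_\alpha\zeta=0$ and $\omega=0$. This completes the proof of Result 1.

## Appendix C: Bulk spectrum and Chern numbers

In the uniform state $T_i=\mathrm{diag}(c,1)$. In both sectors the BdG equation reads

$$
\mathrm{diag}(\Lambda_0-\kappa^2J_{\mathbf k},\ \Lambda_0)\,\zeta=(\nu-\kappa N_{\mathbf k})\Sigma\zeta .
$$

Its second row gives $Y=-i(\nu-\kappa N_{\mathbf k})X/\Lambda_0$. Its first row then becomes $Q(\nu)X=0$, where

$$
Q(\nu)=(\nu-\kappa N_{\mathbf k})^2-\Lambda_0(\Lambda_0-\kappa^2J_{\mathbf k})=d_0-\mathbf d\cdot\boldsymbol\sigma ,\tag{C1}
$$

$$
d_0=\nu^2-s_{\mathbf k}+\kappa^2b_{\mathbf k}^2,\qquad\mathbf d\cdot\boldsymbol\sigma=-3\kappa^2\Lambda_0J_1\begin{pmatrix}0&\gamma_{\mathbf k}\\\gamma_{\mathbf k}^*&0\end{pmatrix}+2\nu\kappa b_{\mathbf k}\sigma_3 .
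$$

The condition $d_0^2=|\mathbf d|^2$ is quadratic in $\nu^2$, and its solutions are Eq. (6). For $\nu>0$ the vector $\mathbf d$ never vanishes, since $\gamma_{\mathbf k}$ and $b_{\mathbf k}$ have no common zero.

Let $d_\perp$ be the length of the in-plane part of $\mathbf d$. At $\nu=\nu_0$,

$$
d_0=\frac{\kappa b_{\mathbf k}}{2\nu_0}\,d_3+\frac{3J_2|\gamma_{\mathbf k}|}{J_1}\,d_\perp\ge0 .
$$

In the range (3) we have $|b_{\mathbf k}|\le3J_2\le\Lambda_0/6$ and $\nu_0\ge\Lambda_0$. Thus $0\le d_0\le(\frac1{12}+\frac34)|\mathbf d|<|\mathbf d|$ at $\nu=\nu_0$, for every $\mathbf k$.

At $\nu=0$, the Schur complement of $L^0\ge0$ gives $N_{\mathbf k}^2\le\Lambda_0(\Lambda_0-J_{\mathbf k})$. Hence $Q(0)\le-(1-\kappa^2)\Lambda_0^2$. For the Higgs sector this is strictly negative, which also shows that the clean matrix $M_A^0$ is bounded below by a positive constant.

For the Higgs sector, it follows that $d_0+|\mathbf d|$ has a zero in $(0,\nu_0)$ and $d_0-|\mathbf d|$ has a zero in $(\nu_0,\infty)$. These exhaust the positive roots. Therefore $\nu_-<\nu_0<\nu_+$ for all $\mathbf k$, and the gap is full.

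On the band $\nu_\pm$, the vector $X$ is the eigenvector of $\mathbf d\cdot\boldsymbol\sigma$ with eigenvalue $\pm|\mathbf d|$. Since $X$ determines $Y$, the map $\zeta\mapsto X$ identifies the BdG band with this line bundle. The use of such an on-shell vector $\mathbf d$ follows Ref. [2]. Its components are those of the traceless part of $h_{\mathbf k}$, multiplied by positive continuous functions of $\mathbf k$. Deforming these factors to $1$ keeps $\mathbf d\ne0$, so the Chern numbers are $\pm\mathcal C$. This proves Result 2.

## Appendix D: Bulk-boundary correspondence

The edge current formula goes back to work on quantum Hall systems [27,28]. Versions for bosonic BdG Hamiltonians on a half-plane [29] and for finite domains [30,31] are known when the Hamiltonian is prescribed. Here the Hamiltonian depends on the whole sample through the condensate, and Eq. (A5) provides the required control. We give a complete proof, writing $M=M_A$ and $D=\Sigma M$.

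### 1. Localization

Choose $\epsilon>0$ with the following property. Every Hermitian $\tilde M$ with $\|\tilde M-M^0\|\le\epsilon$ is uniformly positive, and $\tilde M-\omega\Sigma$ is uniformly invertible for $\omega$ in the given interval. This is possible by Appendix C.

By Eq. (A5), we can choose first $R$ and then $w$ so that $\|\Pi(M-M^0)\Pi\|\le\epsilon$, where $\Pi$ projects onto the $R$-deep sites. Put $\tilde M=M^0+\Pi(M-M^0)\Pi$ on the infinite lattice.

If $D\zeta=\omega\zeta$, then $(\tilde M-\omega\Sigma)\Pi\zeta$ is supported at the rim of the deep region. The inverse of a bounded, invertible, finite-range matrix has exponentially decaying entries, by the Combes-Thomas estimate [32]. Applying this inverse proves part (a).

### 2. A local formula for the current

Since $M>0$, the matrix $D$ is similar to the Hermitian matrix $M^{1/2}\Sigma M^{1/2}$. Let $F_a=[D,\Theta_a]$, and let $\mathcal I$ be the left side of Eq. (8). In an eigenbasis of $D$, including negative frequencies,

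$$
\mathcal I=\frac i2\mathrm{Tr}\,g'(D)\{\Theta_2,F_1\}=\frac i2\sum_{mn}(\omega_m-\omega_n)[g'(\omega_m)+g'(\omega_n)](\Theta_1)_{mn}(\Theta_2)_{nm}.
$$

Subtracting $i\,\mathrm{Tr}\,g(D)[\Theta_1,\Theta_2]=0$ gives

$$
\mathcal I=i\sum_{mn}\Psi(\omega_m,\omega_n)(F_1)_{mn}(F_2)_{nm},\qquad\Psi(a,b)=\frac{g(a)-g(b)-\frac12(a-b)[g'(a)+g'(b)]}{(a-b)^2}.
$$

The function $\Psi$ is smooth, because its numerator vanishes to third order at $a=b$.

Let $B$ bound $\|M\|$ for all samples. Cut $\Psi$ off smoothly in each variable outside $[-B,B]$, and call its rapidly decaying Fourier transform $\hat\Psi$. Then

$$
\mathcal I=i\,\mathrm{Tr}\,ZF_2,\qquad Z=\int ds\,ds'\,\hat\Psi(s,s')\,e^{isD}F_1e^{is'D}.\tag{D1}
$$

We have $De^{isD}=\Sigma M^{1/2}e^{isM^{1/2}\Sigma M^{1/2}}M^{1/2}$, so $\|e^{isD}\|\le1+B|s|$. The power series also gives $|(e^{isD})_{ij}|\le e^{eB|s|-d_{ij}}$, where $d_{ij}$ is the number of hops from $i$ to $j$.

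The operator $F_a$ is supported along the line where $\Theta_a$ jumps. There are $O(d^2)$ pairs of sites, one next to each line, that are at most $d$ hops apart. All of them lie within $O(d)$ of the origin. Hence, uniformly over samples,

$$
|\mathrm{Tr}\,e^{isD}F_1e^{is'D}F_2|\le\text{const}\,(1+|s|)^3(1+|s'|),
$$

and for fixed $s,s'$ the contribution of distant sites is exponentially small.

Take any sequence of samples with $R_0\to\infty$. Along a subsequence, $M$ converges entry by entry to an operator $M_*$ on the infinite lattice, with $\|M_*-M^0\|\le\epsilon$. By dominated convergence, $\mathcal I$ tends to the value $\mathcal I_*$ of Eq. (D1) for $D=\Sigma M_*$.

### 3. Quantization

For this $D$ the interval contains no spectrum. Thus $g'(D)=0$, and $P=g(D)$ is a spectral projector. Its entries decay exponentially, by its contour integral representation and the Combes-Thomas estimate.

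Put $\bar P=1-P$ and $\partial_aP=[\Theta_a,P]$. Each trace below contains one factor concentrated near each line, so it converges absolutely and is cyclic.

The function $\Psi$ vanishes when both arguments lie on the same side of the interval, so $PZP=\bar PZ\bar P=0$. Its definition also gives

$$
[D,Z]=[g(D),\Theta_1]-\tfrac12\{g'(D),F_1\}=-\partial_1P .
$$

Only the part $PF_2\bar P+\bar PF_2P=[D,(\bar P-P)\partial_2P]$ of $F_2$ contributes to the trace. Therefore

$$
\mathcal I_*=-i\,\mathrm{Tr}\,[D,Z](\bar P-P)\partial_2P=i\,\mathrm{Tr}\,P[\partial_1P,\partial_2P].\tag{D2}
$$

This is the real-space Chern number formula [28].

It is constant along the path $M^0+\tau(M_*-M^0)$, $0\le\tau\le1$, on which the gap stays open. To check this, differentiate in $\tau$ and integrate by parts using $\mathrm{Tr}[\Theta_a,\,\cdot\,]=0$. The terms with $\partial_1\partial_2P$ cancel. Each remaining term is the trace of a product of three operators that exchange the ranges of $P$ and $\bar P$, and so vanishes.

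At $\tau=0$, $P$ projects onto the clean upper Higgs band. Summing over lattice translations turns differences of $\Theta_a$ into differences of coordinates. This gives

$$
\mathcal I_*=-i\int\frac{d^2k}{(2\pi)^2}\,\mathrm{tr}\,P[\partial_{k_1}P,\partial_{k_2}P]=\frac{\mathcal C}{2\pi}.
$$

Every sequence of samples thus has a subsequence along which $\mathcal I\to\mathcal C/2\pi$. This proves part (b), including the uniformity.

## Appendix E: Self-consistent edges of the SSH model

Consider a ribbon of the model of Ref. [12] at large filling, with intracell hopping $t_1$ and intercell hopping $t_2$. Here $K=0$, so $y_i=0$. By Eq. (5), the values of $\omega^2/4$ in the Higgs sector are the eigenvalues of the symmetric matrix

$$
\Lambda_i^2\delta_{ij}-\sqrt{\Lambda_i\Lambda_j}\,c_ic_jJ_{ij}.\tag{E1}
$$

At $t_1=0$ the ribbon consists of bulk plaquettes and edge dimers. The plaquettes have $\Lambda_i=\Lambda_0=2\bar a^2t_2$ and $c_i=c=U/4\Lambda_0$. Assume $c<1/2$, which includes the value $1/3$ used in Ref. [12]. The dimers then have $\Lambda_i=\Lambda_0/2$ and $c_i=2c$. The levels are

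$$
\frac{\omega^2}{4\Lambda_0^2}=\begin{cases}1-c^2,\ 1,\ 1,\ 1+c^2&\text{plaquettes},\\[2pt] \frac14\pm c^2&\text{edge dimers}.\end{cases}
$$

Both dimer levels lie below $1-c^2$. If the bulk values of $\Lambda_i$ and $c_i$ are used on the dimers, one finds instead the mid-gap levels $1\pm c^2/2$.

For small $t_1>0$, apply Eq. (A7) with the decoupled ribbon as the reference, and with $f$ the indicator of one plaquette or dimer. The right side is $O(t_1)$. Thus every $c_i$, and the matrix (E1) in norm, changes by $O(\sqrt{t_1/t_2})$, uniformly in the ribbon size.

For sufficiently small $t_1/t_2$, the edge levels therefore remain below the bulk spectrum. Any fixed closed interval between adjacent plaquette levels contains no Higgs mode. The bulk polarization found in Ref. [12] is unaffected, but it does not keep the edge modes inside the gaps.

## Appendix F: Derivation at finite filling

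Let $|o\rangle=(|1\rangle-|{-1}\rangle)/\sqrt2$, $c=\cos\theta$ and $\ell=\cos\frac\theta2$. In a uniform state $K$ contributes no mean field, since $\sum_jK_{ij}=0$. The state $|G\rangle$ of Appendix B with $\phi=0$ has integer filling and generates

$$
\hat H^{\rm MF}=\tfrac U2\hat m^2-\delta\mu\,\hat m-\Lambda_0\sin\theta\,\big(|e_A\rangle\langle0|+\varepsilon|o\rangle\langle0|+{\rm h.c.}\big).
$$

It is an eigenstate when $\langle o|\hat H^{\rm MF}|G\rangle=0$, which gives $\delta\mu=-\varepsilon\Lambda_0(1+c)$.

We use units with $2\Lambda_0=1$. In the basis $(|A\rangle,|o\rangle)$, the local excitation energy is the positive matrix

$$
\Delta=\begin{pmatrix}1&\varepsilon\ell\\\varepsilon\ell&\ell^2\end{pmatrix}.
$$

With two-component quadratures $X,Y$ in this basis, the linear fluctuations are

$$
\delta\hat a/\bar a=u\cdot X+i\,p\cdot Y,\qquad\delta\{\hat m,\hat a\}/\bar a=u'\cdot X+i\,p'\cdot Y,
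$$

where $u=(c,\varepsilon\ell)$, $p=(\varepsilon,\ell)$, $u'=(\varepsilon c,\ell)$ and $p'=(1,\varepsilon\ell)$. Hence

$$
\begin{aligned}
\hat H^{(2)}={}&\tfrac12X^T\Delta X+\tfrac12Y^T\Delta Y-(u\cdot X)^TJ(u\cdot X)-(p\cdot Y)^TJ(p\cdot Y)\\
&-2(p\cdot Y)^TK(u'\cdot X)-2(p'\cdot Y)^TK(u\cdot X).
\end{aligned}\tag{F1}
$$

First let $K_2=0$. Each eigenvalue $j\in[-1,1]$ of $2J_{\mathbf k}$ gives two frequencies $\omega_1\le\omega_2$. Their squares are the eigenvalues of $M_XM_Y$, where $M_X=\Delta-juu^T$ and $M_Y=\Delta-jpp^T$. We have

$$
\det M_X=\ell^2[1-\varepsilon^2-j(c^2-2\varepsilon^2c+\varepsilon^2)],\qquad\det M_Y=\ell^2(1-\varepsilon^2)(1-j).
$$

At $j=1$, $\det M_X=\ell^2(1-c)(1+c-2\varepsilon^2)$, which is positive because $\varepsilon<1/5$. Thus the quadratic form is bounded below by a constant times $1-j$, and hence by a constant times $|\mathbf k|^2$. Since $b_{\mathbf k}=O(K_2|\mathbf k|^3)$, it stays positive at all $\mathbf k\ne0$ for small $K_2$. This proves stability.

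Let $\Delta_+>1$ be the larger eigenvalue of $\Delta$. Its unit eigenvector $e$ has positive entries. For $c\le1/3$,

$$
\omega_1^4\le\det M_X\det M_Y\le\tfrac12(1+c)^2(1+c^2)\le\tfrac{80}{81},
$$

so $\omega_1<\Delta_+$ for all $j$.

The largest eigenvalue of $M_XM_Y$ is monotone in each positive semidefinite factor, so $\omega_2(j)$ is nonincreasing. It equals $\Delta_+$ at $j=0$, with slope $-a_1/2$, where

$$
a_1=(e\cdot u)^2+(e\cdot p)^2>0 .
$$

At $J_2=K_2=0$ we have $j=\pm|\gamma_{\mathbf k}|$. The frequency $\Delta_+$ is therefore reached only at the Dirac points, where exactly two modes meet.

Now turn on $J_2$ and $K_2$, both proportional to a small parameter $\tau$, at fixed $\Lambda_0$ and $c$. At distance $\delta k$ from a Dirac point, first-order degenerate perturbation theory in Eq. (F1) gives

$$
\Delta_+-a_1J_{\mathbf k}+2a_2N_{\mathbf k}+O(\tau^2+\delta k^2),\qquad a_2=(e\cdot p)(e\cdot u')+(e\cdot p')(e\cdot u).\tag{F2}
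$$

All five vectors have positive entries, so $a_2>0$. The splitting in Eq. (F2) is of order $\tau+\delta k$, which dominates the error in a small fixed neighborhood of each Dirac point. Outside these neighborhoods the spectrum stays away from $\Delta_+$. A full gap therefore opens around $\Delta_++3a_1J_2$.

Let $\xi(j)$ be a continuous choice of the mode vector for $\omega_2(j)$ on $-1\le j\le0$, where this frequency is simple. Let $\phi_{\mathbf k}$ be the upper eigenvector of $-a_1J_{\mathbf k}+2a_2N_{\mathbf k}$. For small $\tau$, the top-band eigenvector has nonzero overlap with $\xi(-|\gamma_{\mathbf k}|)\otimes\phi_{\mathbf k}$ at every $\mathbf k$. This follows from Eq. (F2) near the Dirac points and from nondegenerate perturbation theory elsewhere. The two line bundles are thus isomorphic, and the Chern number is $\mathcal C$. This proves Result 4.

As $\tau\to0$, the flatness at a Dirac point is $F=(e\cdot u-e\cdot p)/(e\cdot u+e\cdot p)$. Since $e=(1,0)+O(\varepsilon)$, we have $F=1-O(1/q)$ and $a_2=c+O(1/q)$. For an ordinary flux, $u',p'$ are replaced by $u,p$. Then $a_2=2(e\cdot u)(e\cdot p)$, which is Eq. (9).

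## Appendix G: Beyond three local states

Here we show that the Chern number does not rely on the three-state truncation. Keep any finite range $|m|\le m_{\max}$ at large filling, with $\hat\psi=\sum_m|m-1\rangle\langle m|$. Equation (4) still holds, with $\hat y_\alpha=i[\hat m^2,\hat x_\alpha]$. In this appendix we assume a uniform $\mathsf C$-invariant condensate with $M_A>0$.

Let $\Delta_n$ be the excitation energies of the $\mathsf C$-even local states, and let $u_n=\langle n|\hat x_A|G\rangle$. States with $u_n=0$ decouple and are omitted. Since $\hat y_A=(2i/U)[\hat H^{\rm MF},\hat x_A]$, the linear fluctuations are

$$
\delta x_A=\sqrt2\,\xi,\qquad \xi=\sum_nu_nX_n,\qquad\delta y_A=\frac{2\sqrt2}{U}\sum_nu_n\Delta_nY_n .
$$

Eliminating $X_n$ and $Y_n$ from the equations of motion gives

$$
\frac{\xi}{\chi(\omega)}=\Big[2J_{\mathbf k}-\frac{8\omega}{U}N_{\mathbf k}+\frac{16f}{U^2}b_{\mathbf k}^2\Big]\xi,\qquad\chi(\omega)=\sum_n\frac{u_n^2\Delta_n}{\Delta_n^2-\omega^2},\qquad f=\sum_nu_n^2\Delta_n .
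$$

The function $1/\chi$ decreases continuously to $-\infty$ as $\omega$ runs from $0$ to the first zero of $\chi$, or to infinity if there is none. The larger eigenvalue of the bracket is simple for $\omega>0$ and is nondecreasing in $\omega$. At $\omega=0$ it lies below $1/\chi(0)$, because $M_A>0$.

These two functions therefore cross exactly once in this range, and the crossing gives the lowest Higgs band. On this band, $\xi$ is the lower eigenvector of $-J_{\mathbf k}+(4\omega/U)N_{\mathbf k}$. As in Appendix C, its Chern number is $-\mathcal C$, for every $m_{\max}$.
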